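\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}

\begin{document}
\title{Quantum relations and $*$-homomorphisms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending work of Kornell, Daws showed that normal $*$-homomorphisms between arbitrary von Neumann algebras correspond to coinjective quantum relations, and determined how properties such as being unital or injective pass across this correspondence.  We give a short proof of the whole theorem from first principles.  Inside the relation we choose a set which is maximal subject to $\sum u^*u\leq 1$.  Maximality alone forces this set to be a Parseval frame, and the homomorphism is then $y\mapsto\sum u^*yu$.  We use no Hilbert module theory, linking algebras or polar decompositions, and we do not assume the structure theorem for normal homomorphisms.
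\end{abstract}

\section{Introduction}

A partial function between two sets is a special kind of relation, and it can equally be recorded as a normal $*$-homomorphism, running in the opposite direction, between the $\ell^\infty$ algebras of the sets.  Weaver's \emph{quantum relations}, \cite{Weaver}, make sense of relations when these algebras are replaced by general von Neumann algebras, and it turns out that the two descriptions still agree.  Kornell proved this for unital homomorphisms in \cite{KornellFunctions}, and developed the idea for direct sums of matrix algebras in \cite{KornellSets}.  The general statement is the main theorem of Daws's paper, \cite[Theorem~3.12]{Daws}.  It allows non-unital homomorphisms, and says what each of the conditions ``cosurjective'', ``surjective'' and ``injective'' on the relation means for the homomorphism.  Our purpose is to give a simpler proof of this theorem.

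We know of three earlier approaches.  Daws views the adjoint of the relation as a self-dual Hilbert module, and appeals to Rieffel's description of such modules, \cite[Proposition~6.12]{Rieffel}.  The rest of his argument draws on the structure theorem for normal homomorphisms, \cite[Theorem~IV.5.5]{Takesaki}, on invariance under a change of representation, and on the theory of corners and weak$^*$-closed ideals.  Kornell, in the unital case, also uses the structure theorem.  He takes polar decompositions in the von Neumann algebra generated by the relation to find an orthogonal family of partial isometries, as in \cite[Theorem~3.12]{Paschke}, and he recovers the relation by a calculation with tensor products.  The shortest treatment we know is that of Skeide, \cite{Skeide}, written for strongly closed modules and unital representations.  There the representation is Arveson's commutant lifting, \cite{Arveson}, which has to be shown to be bounded and normal.  One then checks that the linking algebra is a von Neumann algebra, computes its first and second commutants, and applies the bicommutant theorem.  The converse direction is supplied by a lemma of Muhly and Solel, \cite[Lemma~2.10]{MS}.  Eleftherakis argues with commutants in a similar way for $*$-isomorphisms, \cite[Lemma~3.1, Theorem~3.2]{Eleftherakis}.

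Our starting point is Kornell's formula $\theta(y)=\sum u^*yu$, together with his way of calculating with it.  The simplification comes from dropping the requirement that the operators $u$ be partial isometries, or orthogonal.  In Section~\ref{sec:frames} we ask only that $\sum u^*u\leq1$, and take a maximal such set.  The inequality $d^2\leq d$, for $d=1-\sum u^*u$, then shows at once that every element of the relation can be expanded in terms of this set.

In Section~\ref{sec:homs} we prove the theorem, Theorem~\ref{thm:main}.  Boundedness and normality of $\theta$ are visible from the formula, the relation is recovered in one line, and the non-unital case needs no separate treatment.  The additional statements follow from the same construction, applied to the relation and to its adjoint.  The only other ingredient is the lemma of Muhly and Solel, which we prove directly.  We end by reading off the rule for composition.

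\subsection{Notation}\label{sec:notation}

Inner products are linear in the second variable.  A von Neumann algebra is a $*$-algebra $M\subseteq\mc B(H)$ with $M=M''$.  The weak$^*$ topology on $\mc B(H,K)$ is defined by the functionals
\begin{equation}\label{eq:functional}
x\mapsto\sum_{n=1}^\infty(\alpha_n|x\beta_n),
\end{equation}
where $(\alpha_n)$ and $(\beta_n)$ are square-summable sequences in $K$ and $H$ respectively.  These form a vector space, so every weak$^*$-continuous linear functional on a subspace of $\mc B(H,K)$ has this form.  Taking adjoints, and multiplying by a fixed operator, are weak$^*$-continuous.  \emph{Normal} means weak$^*$-continuous, and homomorphisms need not be unital.

Infinite sums of operators are weak$^*$ limits of their finite partial sums.  Call a set $S\subseteq\mc B(H,K)$ \emph{admissible} if $\sum_{u\in F}u^*u\leq1$ for each finite $F\subseteq S$.  For such $S$, the \emph{Kraus sum} $\sum_{u\in S}u^*yu$ converges for every $y\in\mc B(K)$: by linearity we may take $y\geq0$, and then the partial sums increase and are bounded by $\|y\|$.  The sum is a normal function of $y$, since a functional of the form \eqref{eq:functional} on $\mc B(H)$ sends it to $\sum_{u,n}(u\alpha_n|yu\beta_n)$, and the families $(u\alpha_n)$ and $(u\beta_n)$ are square-summable.

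Beyond these facts, we use only Zorn's lemma and basic Hilbert space theory.

\section{Quantum relations and frames}\label{sec:frames}

Throughout, $M\subseteq\mc B(H)$ and $N\subseteq\mc B(K)$ are von Neumann algebras.  We adopt the terminology of \cite{Daws}.

\begin{definition}
A weak$^*$-closed subspace $V\subseteq\mc B(H,K)$ with $N'VM'\subseteq V$ is called a \emph{quantum relation} from $M$ to $N$.  Its adjoint $V^*=\{v^*:v\in V\}$ is a quantum relation from $N$ to $M$.  The composite $V\circ W$ of two relations is the weak$^*$-closed linear span of the products $vw$, with $v\in V$ and $w\in W$.  We call $V$
\[
\begin{array}{ll}
\text{\emph{coinjective} if } V\circ V^*\subseteq N', \qquad & \text{\emph{cosurjective} if } V^*\circ V\supseteq M',\\[2pt]
\text{\emph{injective} if } V^*\circ V\subseteq M', & \text{\emph{surjective} if } V\circ V^*\supseteq N'.
\end{array}
\]
A \emph{quantum function} is a relation which is coinjective and cosurjective.
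\end{definition}

Thus $V$ is injective, or surjective, exactly when $V^*$ is coinjective, or cosurjective, respectively.  Say that $V$ is \emph{ternary} if $uv^*w\in V$ whenever $u,v,w\in V$.  A coinjective relation is ternary, because $N'V\subseteq V$, and the adjoint of a ternary relation is ternary.

\begin{definition}
A \emph{frame} for $V$ is an admissible set $S\subseteq V$ such that the operator $e=\sum_{u\in S}u^*u$ satisfies $ve=v$ for all $v\in V$.
\end{definition}

This is a weak$^*$ form of a Parseval frame for a Hilbert module, compare \cite{FL, Bakic}.

\begin{lemma}\label{lem:frame}
Every ternary quantum relation $V$ from $M$ to $N$ has a frame.  For any frame, $e$ belongs to $M$, and $V$ is cosurjective if and only if $e=1$.
\end{lemma}
\begin{proof}
Admissibility is a condition on finite subsets, so Zorn's lemma gives a maximal admissible set $S\subseteq V$.  Put $e=\sum_{u\in S}u^*u$ and $d=1-e$, so that $0\leq d\leq1$.  Given $v\in V$ with $\|v\|\leq1$, let $w=vd$.  Then
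\[ w=v-\sum_{u\in S}vu^*u\in V, \qquad w^*w\leq d^2\leq d=1-e. \]
So $S\cup\{\lambda w\}$ is admissible whenever $|\lambda|=1$, and by maximality $S$ contains every such $\lambda w$.  If $w\neq0$, these are infinitely many distinct elements, each contributing $w^*w$ to a bounded sum, which is impossible.  Hence $ve=v$, and $S$ is a frame.

Now let $S$ be any frame and let $a\in M'$.  As $ua\in V$ for $u\in S$, we have $eae=\sum u^*(ua)e=ea$.  Applying this to $a^*$ and taking adjoints gives $eae=ae$, so $e\in M''=M$.  If $e=1$ then $a=\sum u^*(ua)\in V^*\circ V$, and $V$ is cosurjective.  Conversely, $te=t$ for every $t\in V^*\circ V$, so $1\in V^*\circ V$ forces $e=1$.
\end{proof}

\begin{remark}
Exhaustion by a maximal family with bounded sum is a classical device; we recall it from the treatment of ideals in \cite[Part~I, Chapter~3]{Dixmier}.  The existence of a frame also follows from Paschke's deeper theorem, \cite[Theorem~3.12]{Paschke}.  What matters here is that the weaker statement has an immediate proof, and is all that is required.
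\end{remark}

\begin{example}
Let $f$ be a function from a subset $D$ of $X$ to $Y$, and let $V\subseteq\mc B(\ell^2(X),\ell^2(Y))$ be the weak$^*$-closed span of the matrix units $e_{f(x),x}$ for $x\in D$.  This is a coinjective relation from $\ell^\infty(X)$ to $\ell^\infty(Y)$, and the matrix units form a frame, with $e$ the indicator function of $D$.  The Kraus sum sends $g\in\ell^\infty(Y)$ to $g\circ f$, extended by zero off $D$.
\end{example}

\section{Homomorphisms and coinjective relations}\label{sec:homs}

For a normal $*$-homomorphism $\theta\colon N\to M$, consider the space of intertwiners
\[ V^\theta=\{v\in\mc B(H,K) : yv=v\theta(y)\text{ for all }y\in N\}. \]
It is weak$^*$-closed, and $N'V^\theta M'\subseteq V^\theta$ because $\theta(N)\subseteq M$.  For $v,w\in V^\theta$ and $y\in N$, taking adjoints gives $w^*y=\theta(y)w^*$, and so $vw^*y=v\theta(y)w^*=yvw^*$.  Thus $V^\theta$ is a coinjective quantum relation from $M$ to $N$.

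To recover $\theta$ from $V^\theta$ we need to know that there are enough intertwiners.  For unital $\theta$ this is \cite[Lemma~2.10]{MS}.  The proof below is a shortened form of the usual argument for the structure theorem: it is enough to dominate one vector functional, and no decomposition into cyclic subspaces is needed.

\begin{lemma}\label{lem:enough}
Let $\theta\colon N\to M$ be a normal $*$-homomorphism and let $\xi\in H$.  Then $\theta(1)\xi=\sum_n v_n^*\eta_n$, converging in norm, for some $v_n\in V^\theta$ and $\eta_n\in K$.
\end{lemma}
\begin{proof}
By normality, $(\xi|\theta(y)\xi)=\sum_n(\alpha_n|y\beta_n)$ for $y\in N$, as in \eqref{eq:functional}.  Let $N$ act diagonally on $L=K\oplus K\oplus\cdots$, and put $\eta=(\eta_n)=(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)\in L$.  Then
\[ \|\theta(y)\xi\|^2=\sum_n(y\alpha_n|y\beta_n)\leq\sum_n\big(\|y\alpha_n\|^2+\|y\beta_n\|^2\big)=\|y\eta\|^2 \qquad (y\in N). \]
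So there is a contraction $T\colon L\to H$ with $T(y\eta)=\theta(y)\xi$ which vanishes on $(N\eta)^\perp$.  Both $N\eta$ and $(N\eta)^\perp$ are $N$-invariant, and $Ty=\theta(y)T$ holds on each of them, hence on $L$.  The restriction of $T$ to the $n$th copy of $K$ is therefore $v_n^*$ for some $v_n\in V^\theta$, and $\theta(1)\xi=T\eta=\sum_nv_n^*\eta_n$.
\end{proof}

We can now prove the theorem of Kornell and Daws in full.

\begin{theorem}[{\cite[Theorem~3.12]{Daws}}]\label{thm:main}
Each coinjective quantum relation $V$ from $M$ to $N$ equals $V^\theta$ for exactly one normal $*$-homomorphism $\theta\colon N\to M$, so that $\theta\mapsto V^\theta$ is a bijection onto the set of such relations.  Moreover, when $V=V^\theta$:
\begin{enumerate}[(1)]
\item\label{it:1} $V$ is a quantum function exactly when $\theta$ is unital;
\item\label{it:2} $V$ is surjective exactly when $\theta$ is injective;
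\item\label{it:3} $V$ is injective exactly when $\theta(1)$ lies in the centre of $M$ and $\theta(N)=\theta(1)M$;
\item\label{it:4} if $V$ is a quantum function, it is injective exactly when $\theta$ is surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V$ be coinjective.  By Lemma~\ref{lem:frame} it has a frame $S$, and $e=\sum_{u\in S}u^*u\in M$.  Define
\begin{equation}\label{eq:kraus}
\theta(y)=\sum_{u\in S}u^*yu \qquad (y\in N).
\end{equation}
This is a normal, $*$-preserving linear map $N\to\mc B(H)$ with $\theta(1)=e$.  For $v\in V$ each $vu^*$ lies in $N'$, and so
\begin{equation}\label{eq:intertwine}
v\theta(y)=\sum(vu^*)yu=yve=yv \qquad (y\in N).
\end{equation}
Let $y_1,y\in N$ and $a\in M'$.  Using \eqref{eq:intertwine} first with $v=u$ and then with $v=ua$, we find that
\begin{gather*}
\theta(y_1)\theta(y)=\sum u^*y_1u\theta(y)=\sum u^*y_1yu=\theta(y_1y),\\
\theta(y)a=\sum u^*y(ua)=\sum u^*(ua)\theta(y)=ea\theta(y)=a\theta(1)\theta(y)=a\theta(y).
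\end{gather*}
Hence $\theta$ is a $*$-homomorphism into $M''=M$, and \eqref{eq:intertwine} says that $V\subseteq V^\theta$.  If $w\in V^\theta$, then $wu^*\in N'$ for $u\in S$, as $V^\theta$ is coinjective, and so $w=w\theta(1)=\sum(wu^*)u\in V$.  Thus $V=V^\theta$.

Suppose that also $V=V^\phi$ for a normal $*$-homomorphism $\phi\colon N\to M$.  As $ev^*=v^*$ for all $v\in V$, Lemma~\ref{lem:enough} applied to $\phi$ gives $e\phi(1)=\phi(1)$.  Therefore
\[ \theta(y)=\sum u^*u\phi(y)=e\phi(1)\phi(y)=\phi(y) \qquad (y\in N), \]
which establishes the bijection.

Since $\theta(1)=e$, statement \ref{it:1} is contained in Lemma~\ref{lem:frame}.

For \ref{it:2}, apply Lemma~\ref{lem:frame} to $V^*$.  We obtain $z\in N$, a sum of terms $ww^*$ with $w\in V$, such that $zv=v$ for all $v\in V$, and such that $V$ is surjective if and only if $z=1$.  By \eqref{eq:kraus} we have $\theta(1-z)=0$, so $z=1$ when $\theta$ is injective.  Conversely, if $\theta(y)=0$ then $yV=\{0\}$ by \eqref{eq:intertwine}, whence $yz=0$.  So $\theta$ is injective when $z=1$.

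For \ref{it:3}, let $V$ be injective.  Then $V^*$ is coinjective, so by the first part $V^*=V^\rho$ for a normal $*$-homomorphism $\rho\colon M\to N$.  Thus $u^*\rho(x)=xu^*$ for $u\in S$ and $x\in M$, and
\[ \theta(\rho(x))=\sum u^*\rho(x)u=xe \qquad (x\in M). \]
As $\theta\circ\rho$ preserves adjoints, $xe=(x^*e)^*=ex$.  So $e$ is central, and $eM\subseteq\theta(N)=e\theta(N)\subseteq eM$.  Conversely, suppose that $e$ is central and $\theta(N)=eM$.  Given $x\in M$, choose $y\in N$ with $\theta(y)=ex=xe$.  For $v,w\in V$, using $ev^*=v^*$ and $we=w$, we get
\[ xv^*w=\theta(y)v^*w=v^*yw=v^*w\theta(y)=v^*wx. \]
Hence $V^*\circ V\subseteq M'$.

Finally, by \ref{it:1}, statement \ref{it:4} is the case $\theta(1)=1$ of \ref{it:3}.
\end{proof}

\begin{remark}
The structure theorem, which is an input in \cite{Daws, KornellFunctions}, is a by-product here.  Given $\theta$, take a frame $S$ for $V^\theta$ and define $c\colon H\to K\otimes\ell^2(S)$ by $c\xi=\sum_{u\in S}u\xi\otimes\delta_u$.  Then $c^*c=\theta(1)$ and $c\theta(y)=(y\otimes1)c$, so that $\theta(y)=c^*(y\otimes1)c$ for $y\in N$.
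\end{remark}

\subsection{Composition}

In \cite[Proposition~3.13]{Daws} the compatibility with composition is deduced from a later result about completely positive maps; for the unital case see also \cite[Section~4]{KornellFunctions}.  Formula \eqref{eq:kraus} gives it directly.

\begin{proposition}
If $\theta_1\colon M_1\to M_2$ and $\theta_2\colon M_2\to M_3$ are normal $*$-homomorphisms between von Neumann algebras, then $V^{\theta_2\circ\theta_1}=V^{\theta_1}\circ V^{\theta_2}$.
\end{proposition}
\begin{proof}
For $v_i\in V^{\theta_i}$ and $y\in M_1$ we have $yv_1v_2=v_1\theta_1(y)v_2=v_1v_2\theta_2(\theta_1(y))$, so the right-hand side is contained in the left.  Now let $S_i$ be a frame for $V^{\theta_i}$, and let $w\in V^{\theta_2\circ\theta_1}$.  By \eqref{eq:kraus},
\[ w=w\,\theta_2(\theta_1(1))=\sum_{u_2\in S_2}\Big(\sum_{u_1\in S_1}w(u_1u_2)^*u_1u_2\Big). \]
Each $w(u_1u_2)^*$ lies in $M_1'$, because $V^{\theta_2\circ\theta_1}$ is coinjective.  So every term, and hence $w$ itself, belongs to $V^{\theta_1}\circ V^{\theta_2}$.
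\end{proof}

\end{document}
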